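# A SUM RULE FOR NONFACTORIZABLE PHASES IN $p$-WAVE MESON EMITTING DECAYS OF BOTTOM MESONS

Claude

*Autonomous unpublished manuscript*

Abstract

Kaur, Singh and Verma predicted sums of $\bar B^0$ branching fractions into $p$-wave mesons by assuming a universal ratio of nonfactorizable isospin amplitudes. We replace that assumption by a sum rule derived from QCD. At the first nonvanishing order in the heavy quark expansion and in $\alpha_s$, the oriented areas of the $\bar B\to R\pi$ isospin triangles, summed over all charmed states $R$, add up to zero. The nonfactorizable phase must therefore change sign within the charmed spectrum. Combined with the phases seen in $B^-\to D^+\pi^-\pi^-$ and $\bar B^0\to D^0\pi^+\pi^-$, the sum rule gives a formula for each color-suppressed branching fraction, with no form factor or free parameter. Published isobar fits are consistent with the sum rule. With a stated choice of phase branch, they yield $B(\bar B^0\to D_0^{*0}\pi^0)=(3.7^{+2.1}_{-1.7})\times10^{-4}$ and $B(\bar B^0\to D_2^{*0}\pi^0)=(1.0^{+1.7}_{-0.8})\times10^{-4}$.

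## I. INTRODUCTION

The decays $\bar B\to R\pi$, with $R$ a charmed meson, are a simple setting for studying nonfactorizable strong interactions. The color-favored amplitude factorizes in the heavy quark limit [1, 2]. The color-suppressed amplitude involves the spectator quark and carries a nonperturbative phase. For $R=D,D^*$ all three charge modes are measured, so the isospin triangle is known up to reflection. For the $p$-wave mesons $D_0^*,D_1',D_1,D_2^*$, we know of no measurement of $\bar B^0\to R^0\pi^0$.

The $p$-wave modes have been studied with generalized factorization [3, 4] and the perturbative QCD approach [5], and their color-favored rates have been related to semileptonic data [6]. The strongest model-independent results come from soft-collinear effective theory. Mantry, Pirjol and Stewart factorized the color-suppressed amplitude and showed that it is the same for $D$ and $D^*$ [7]. Mantry obtained the corresponding equality for $D_1$ and $D_2^*$ [8]. In these works each spin doublet has its own unknown soft function, so different doublets remain unrelated.

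Kaur, Singh and Verma proposed an empirical connection. They found a common ratio $\alpha=A^{nf}_{1/2}/A^{nf}_{3/2}\simeq0.22$ in three $s$-wave modes [9] and assumed it for the $p$-wave modes [10]. Their formula needs model form factors. Because it contains no phases, it predicts only the sum of the two $\bar B^0$ branching fractions.

In this paper we derive a relation between different doublets, Eq. (11). The isovector operator of [7] turns out to be Hermitian, and we apply to it the completeness argument behind the Bjorken sum rule [11, 12]. We then relate the triangles of different resonances through Dalitz plot interference, a technique familiar from determinations of weak phases [13, 14]. Together these give the generic formula (17). To our knowledge, Eqs. (11) and (17) are new.

Section II gives the Hamiltonian and the isovector operator. Section III derives the sum rule and applies it to the $s$-wave decays. Section IV treats the $p$-wave decays, and Section V gives our conclusions.

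## II. WEAK HAMILTONIAN

After a Fierz transformation, the effective Hamiltonian is

$$H_w=\frac{G_F}{\sqrt2}V_{cb}V_{ud}^*\left[a_1(\bar du)(\bar cb)+2c_2(\bar dT^au)(\bar cT^ab)\right],\qquad a_1=c_1+\frac{c_2}{N_c},\tag{1}$$

where the brackets are $V-A$ currents and $c_{1,2}$ are real. For a charmed isodoublet $R$, define

$$A_-=A(B^-\to R^0\pi^-),\quad A_+=A(\bar B^0\to R^+\pi^-),\quad A_0=A(\bar B^0\to R^0\pi^0).$$

We normalize the amplitudes so that $b_i=|A_i|^2$ is the partial width times $\tau_{\bar B^0}$. Isospin gives

$$A_-=A_s+A_v,\qquad A_+=A_s-A_v,\qquad A_0=\sqrt2A_v,\tag{2}$$

where $A_s$ and $A_v$ are the isoscalar and isovector parts of the $\bar B\to R$ transition. With $w=\sqrt{b_-b_+}$ and $\theta=\arg(A_-/A_+)$,

$$b_0=\tfrac12(b_-+b_+)-w\cos\theta,\tag{3}$$

$$S\equiv w\sin\theta=\mathrm{Im}(A_-A_+^*)=2\,\mathrm{Im}(A_vA_s^*).\tag{4}$$

Thus $S$ is twice the oriented area of the isospin triangle.

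Let the pion have energy $E$ and direction $n=(1,0,0,1)$, and let $v,v'$ be the heavy quark velocities. We take $Q=\{m_b,m_c,E\}$ much larger than the hadronic scale $\Lambda$, and use two published results.

(i) At leading power, and at tree level in the hard matching [1, 2],

$$A_s=\mathcal N a_1\langle R^0|J|B^-\rangle,\qquad J=\bar h_{v'}\,(n\cdot\gamma)P_L\,h_v,\tag{5}$$

where $\mathcal N$ is independent of $R$.

(ii) The amplitude $A_v$ begins at relative order $\Lambda/Q$. At this order it arises only from the leading singlet and octet weak vertices, with two insertions of the coupling between an energetic quark, an energetic gluon and a soft quark [7]. As in [7], we take the resulting convolution to converge.

The matching in (i) and (ii) does not depend on which charmed state recoils [8]. We work at lowest order in $\alpha_s$ at the scales $Q$ and $\sqrt{E\Lambda}$, and make no approximation to the soft dynamics. The kernel in (ii) is known [7]. We rederive it in position space because the sum rule depends on one relative sign.

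Choose the gauge $n\cdot A=0$ for the soft gluons. A parton of energy $xE$ and residual momentum $k$ has a propagator proportional to $1/(n\cdot k+i0)$. It therefore moves along the ray $tn$, $t>0$.

Let $\eta$ be the unit spinor with $\alpha_z=\gamma_5=-1$, and define the soft field $\psi_f(t)=\eta^\dagger q_f(tn)$. The energetic left-handed quark has $\alpha_z=+1$. The transverse gluon vertex reverses $\alpha_z$ and preserves chirality, so it couples this quark only to $\psi$, with spinor factor $\sqrt2\sqrt{2xE}$. Dividing by the state normalization $2xE$ gives the interaction Hamiltonian

$$V(t)=\frac{g}{\sqrt{xE}}\,G^{a\dagger}\,\psi_d^\dagger(t)T^a\xi+\frac{g}{\sqrt{\bar xE}}\,\bar G^{a\dagger}\,\zeta\,T^a\psi_u(t)+\text{h.c.}\tag{6}$$

Here $\bar x=1-x$, and $\xi$ and $\zeta$ annihilate the energetic $d$ and $\bar u$. The operators $G^\dagger$ and $\bar G^\dagger$ create the gluons into which they convert. Vertex phases are absorbed in these operators and cancel below.

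By (1), the $d\bar u$ pair is created with color matrix $C=a_1+2c_2T_Q^bT^b$, where $T_Q^b$ acts on the heavy quark. Define the Hermitian matrix

$$K=T^aCT^a=a_1C_F-\frac{c_2}{N_c}T_Q^bT^b.$$

Take the second-order term $-\int_{t_2>t_1>0}V(t_2)V(t_1)$, project the pair on a color singlet, and average over the pion distribution amplitude. This adds to $a_1$ in (5) the operator

$$U=\frac{g^2}{N_cE}\int_{t_2>t_1>0}\!dt_1dt_2\left[\langle x^{-1}\rangle\,\psi_d^\dagger(t_1)K\psi_d(t_2)-\langle\bar x^{-1}\rangle\,\psi_u^\dagger(t_2)K\psi_u(t_1)\right].\tag{7}$$

The first term has changed sign because $\psi_d(t_2)$ was moved past $\psi_d^\dagger(t_1)$. Their anticommutator is an isoscalar and does not affect $A_v$.

By $G$-parity, $\langle x^{-1}\rangle=\langle\bar x^{-1}\rangle$. The isovector parts of $\psi_u^\dagger\psi_u$ and $\psi_d^\dagger\psi_d$ are $+\frac12\psi^\dagger\tau_3\psi$ and $-\frac12\psi^\dagger\tau_3\psi$. The two time orderings in (7) thus enter $A_v$ with equal coefficients, and together they cover the quadrant $t_1,t_2>0$. Hence

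$$A_v=\mathcal N\langle R^0|JW|B^-\rangle,\qquad W=-\frac{2\pi\alpha_s\langle x^{-1}\rangle}{N_cE}\,\chi^\dagger\tau_3K\chi,\qquad\chi=\int_0^\infty dt\,\psi(t).\tag{8}$$

It follows that

$$W^\dagger=W.\tag{9}$$

This also holds with the regulator $e^{-\epsilon t}$ in $\chi$. Neither term of (7) is Hermitian alone, so both the $W$-exchange and the internal emission topologies are needed. The same derivation applies to emission of a longitudinal $\rho$ or $a_1(1260)$, whose distribution amplitudes are also symmetric.

## III. SUM RULE AND $s$-WAVE MESON EMITTING DECAYS

All fields in $J$ and $W$ lie on the null plane $n\cdot x=0$, on which $\psi$ is a canonical field. Their time-ordered product can therefore be treated as an ordinary operator product, as for parton distributions [15].

The current $J$ changes the flavor and velocity of the heavy quark and acts as the identity on color and on the light fields. Its Dirac structure $(1-\alpha_z)P_L$ selects heavy quark spin $s_z=+\frac12$, since $\Sigma_z=\gamma_5\alpha_z$. Consequently $J^\dagger J=\kappa P_\uparrow$, where $\kappa>0$ is kinematic and $P_\uparrow$ projects on this spin.

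Now sum over a complete set of charmed states of velocity $v'$, including the continuum. Only isospin $\frac12$ contributes, because $J$ is an isoscalar. Equations (5) and (8) give

$$\sum_RA_s^{R*}A_v^R=|\mathcal N|^2a_1\sum_R\langle B^-|J^\dagger|R^0\rangle\langle R^0|JW|B^-\rangle=|\mathcal N|^2a_1\kappa\,\langle B^-|P_\uparrow W|B^-\rangle.\tag{10}$$

The operators $P_\uparrow$ and $W$ are Hermitian and commute, so the right side is real. By (4),

$$\boxed{\;\sum_RS_R=\sum_R\sqrt{b_-^Rb_+^R}\,\sin\theta_R=0.\;}\tag{11}$$

Each term is of first order in $\Lambda/Q$, and the sum vanishes at that order. As for the Bjorken sum rule, the sum extends to an excitation energy $\Delta\gg\Lambda$, and the operators are renormalized near $\Delta$. Corrections are suppressed relative to (10) by $\alpha_s$, $\Lambda/Q$ or $\Lambda/\Delta$.

The sum rule splits into two equal parts. Since the charm quark has $s_z=+\frac12$ and $R$ has zero helicity, a light cloud of spin $j$ must have $j_z=-\frac12$. For every $j$,

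$$\langle j,-\tfrac12;\tfrac12,\tfrac12\,|\,j\pm\tfrac12,0\rangle=\pm\frac1{\sqrt2}.\tag{12}$$

This factor multiplies both $A_s$ and $A_v$. The two members of any doublet therefore have the same triangle, with the same orientation, as found for two doublets in [7, 8]. Exactly one member of each doublet has natural parity. Hence (11) holds separately for the series $D^*,D_0^*,D_2^*,\dots$, which are the states that couple to $D\pi$. All sums below run over this series.

The $p$-wave states have a special role. At $v'=v$, $A_s$ vanishes for every excited state. At first order in the recoil velocity it is nonzero only for excitations with $j^P=\frac12^+$ or $\frac32^+$ [12]. To that order, states with $p$-wave quantum numbers cancel the whole ground-state area. At the physical recoil, keeping only $D_0^*$ and $D_2^*$ is an approximation.

Table 1 lists our inputs. We use the same compilation [16] as Ref. [10], with $\tau_{B^-}/\tau_{\bar B^0}=1.078$. The value of $b_+(D_1)$ and the fractions $B(D_2^*\to D\pi)=0.61$ and $B(D_0^*\to D\pi)=B(D_1'\to D^*\pi)=1$ are from [6].

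**Table 1. Experimental inputs, in units of $10^{-4}$**

| $R$ | $b_-$ | $b_+$ | $b_0$ | $w$ |
|---|---|---|---|---|
| $D$ | $43.4\pm1.2$ | $25.2\pm1.3$ | $2.63\pm0.14$ | 33.07 |
| $D^*$ | $45.4\pm1.6$ | $27.4\pm1.3$ | $2.2\pm0.6$ | 35.29 |
| $D_2^*$ | $8.12\pm0.55$ | $5.85\pm0.39$ | | 6.89 |
| $D_0^*$ | $8.90\pm1.95$ | $1.14\pm0.12$ | | 3.19 |
| $D_1$ | $13.9\pm5.6$ | $7.12\pm1.13$ | | |
| $D_1'$ | $7.0\pm1.6$ | | | |

For the $s$-wave mesons, (3) and (4) give

$$\begin{aligned}|\theta_D|&=0.29\pm0.03,&|S_D|&=(9.5\pm1.0)\times10^{-4},\\|\theta_{D^*}|&=0.25\pm0.08,&|S_{D^*}|&=(8.6\pm2.7)\times10^{-4}.\end{aligned}\tag{13}$$

These areas agree, as (12) requires, and are nonzero. At the order of (11), some excited states must then have triangles of the opposite orientation. In particular, no single complex ratio $A_v/A_s$ can describe all the modes.

The sum rule also strengthens the triangle inequality. For the excited states, $\sum we^{i\theta}$ has modulus at most $\sum w$ and imaginary part $-S_{D^*}$. Summing (3) gives

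$$\sum_{\rm exc}b_0\ \ge\ \frac12\sum_{\rm exc}(b_-+b_+)-\Big[\Big(\sum_{\rm exc}w\Big)^2-S_{D^*}^2\Big]^{1/2}.\tag{14}$$

Isospin alone gives the same expression with $S_{D^*}=0$.

## IV. ANALYSIS OF $p$-WAVE MESON EMITTING DECAYS

### A. Generic formula

Let $\mathcal M_-$ and $\mathcal M_+$ be the amplitudes for $B^-\to(D^+\pi^-)\pi^-$ and $\bar B^0\to(D^0\pi^+)\pi^-$. Let $s$ be the squared mass of the bracketed pair, and $\vartheta$ the angle between the two pions in its rest frame. At the pole of a state $R$ of spin $L$, the residue factorizes:

$$\mathcal M_\mp\to A_\mp^R\,\frac{g_RP_L(\cos\vartheta)}{s-s_R}.\tag{15}$$

For a broad state this defines $A^R_\mp$. The factor $g_R$ is the same in both channels, because a single isospin coupling governs $R\to D\pi$. The $D^*$ pole lies within a few MeV of threshold and contributes to both Dalitz plots.

An amplitude analysis gives the phases $\phi_R^\mp$ of the residues, up to one constant for each plot. The phase of $g_R$ cancels in their difference, so

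$$\phi_R^--\phi_R^+=\theta_R+\gamma,\tag{16}$$

where $\gamma$ is independent of $R$. This step uses no heavy quark expansion.

Define the measurable quantities $z_R=w_Re^{i(\phi_R^--\phi_R^+)}$ and $Z=\sum_Rz_R$. By (2) and (16),

$$Z=e^{i\gamma}\sum_R\left(|A_s^R|^2-|A_v^R|^2+iS_R\right).$$

The sum is real by (11), and positive because $A_v$ is power suppressed. Therefore $e^{i\gamma}=Z/|Z|$, and (3) becomes

$$\boxed{\;B(\bar B^0\to R^0\pi^0)=\frac{b_-^R+b_+^R}{2}-\frac{\mathrm{Re}(z_RZ^*)}{|Z|}.\;}\tag{17}$$

No form factor, decay constant or color-suppressed rate enters the right side.

Since the $D^*$ triangle is measured, there is also a more conservative procedure. Equation (16) gives

$$\theta_R=\theta_{D^*}+\Delta_R,\qquad\Delta_R=(\phi_R^--\phi_{D^*}^-)-(\phi_R^+-\phi_{D^*}^+).\tag{18}$$

The sum rule is then needed only to choose the sign of $\theta_{D^*}$.

### B. Experimental phases and test of the sum rule

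We use the two Belle isobar fits [17, 18], which share a formalism and the $D_0^*$ mass and width. We identify the phases of their isobar coefficients with those in (16). Relative to $D_2^*$, their fit tables give

$$\begin{aligned}\phi^-_{D^*}&=-0.25\pm0.15\pm0.28,&\phi^-_{D_0^*}&=-2.37\pm0.17,\\\phi^+_{D^*}&=-2.62\pm0.15\pm0.09,&\phi^+_{D_0^*}&=-3.00\pm0.46.\end{aligned}\tag{19}$$

The $D_0^*$ errors combine the published statistical, systematic and model errors. The second $D^*$ error is the largest shift among the published fits that contain all three poles. We neglect correlations.

The spin-1 coefficient changes sign with the orientation of $\vartheta$, whereas the even-spin coefficients do not. Reference [18] refers to [17] for its angular functions. If the orientations are identical, (19) gives $\Delta_{D_2^*}=-2.37$ and $|A_s|^2=(0.5\text{–}1.7)\times10^{-4}$ for $D_2^*$. That is far below the value of about $6\times10^{-4}$ supported by factorization and semileptonic data [6].

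We therefore use this phase only modulo $\pi$, and **assume** the branch on which $|A_v|<|A_s|$ for $D_2^*$:

$$\Delta_{D_2^*}=0.77\pm0.36,\qquad\Delta_{D_0^*}-\Delta_{D_2^*}=0.63\pm0.49.\tag{20}$$

We also quote results on the other branch. Table 2 shows the two solutions of (18).

**Table 2. Angles (radians) and areas (units of $10^{-4}$) for the two orientations of the $D^*$ triangle**

| $\theta_{D^*}$ | $\theta_{D_2^*}$ | $\theta_{D_0^*}$ | $S_{D^*}$ | $S_{D_2^*}$ | $S_{D_0^*}$ | Sum |
|---|---|---|---|---|---|---|
| $-0.25$ | 0.53 | 1.16 | $-8.6$ | 3.5 | 2.9 | $-2.2\pm4.3$ |
| $+0.25$ | 1.02 | 1.65 | $+8.6$ | 5.9 | 3.2 | $17.7\pm3.3$ |

In the first solution the $p$-wave states cancel the ground-state area within errors. The natural scale for comparison is the real part of $2\sum A_vA_s^*$, which is $\frac12\sum(b_--b_+)=(14.0\pm1.5)\times10^{-4}$. The phase of this sum should vanish. It is $-0.16\pm0.30$ for the first solution and $0.90\pm0.11$ for the second.

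We expect higher orders and omitted states to shift this phase by a few tenths of a radian. The second solution is thus disfavored, though not excluded, and we adopt the first. On the other branch of (20), the orientation $\theta_{D^*}>0$ gives a sum of $-0.4\times10^{-4}$. The cancellation therefore occurs on either branch.

The test can also be expressed as a prediction for the ground state. With three poles, (17) gives $\theta_{D^*}=-0.19\pm0.06$ and

$$B(\bar B^0\to D^{*0}\pi^0)=\begin{cases}(1.8\pm0.5)\times10^{-4}&\text{Theo},\\(2.2\pm0.6)\times10^{-4}&\text{Expt},\end{cases}\tag{21}$$

where the first error reflects the inputs only. The other branch gives $2.3\times10^{-4}$.

### C. $\bar B\to\pi D_2^*$ and $\bar B\to\pi D_0^*$ decay modes

The adopted solution has $\theta_{D_2^*}=0.53\pm0.37$ and $\theta_{D_0^*}=1.16\pm0.61$. From (3),

$$B(\bar B^0\to D_2^{*0}\pi^0)=(1.0^{+1.7}_{-0.8})\times10^{-4},\tag{22}$$

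$$B(\bar B^0\to D_0^{*0}\pi^0)=(3.7^{+2.1}_{-1.7})\times10^{-4}.\tag{23}$$

With the same central rates, the triangle inequalities allow $(0.1\text{–}13.9)\times10^{-4}$ and $(1.8\text{–}8.2)\times10^{-4}$, respectively.

In units of $10^{-4}$, using (17) directly gives 1.2 and 3.9. The disfavored row of Table 2 gives 3.4 and 5.3. The other branch, with the orientation chosen by the sum rule, gives 10.6 and 4.8. The scalar prediction is therefore stable under the discrete choices, while the tensor mode distinguishes between them.

### D. $\bar B\to PA$ decay modes

By (12), the $D_1$ triangle has the shape of the $D_2^*$ triangle, and the $D_1'$ triangle that of $D_0^*$. We fix their sizes from $b_+(D_1)$ and $b_-(D_1')$, and neglect $D_1$–$D_1'$ mixing.

This allows two checks. We obtain $B(B^-\to D_1^0\pi^-)=(10.6\pm2.0)\times10^{-4}$, against the measured $(15\pm6)\times10^{-4}$. We also obtain $B(\bar B^0\to D_1'^+\pi^-)=(0.9\pm0.3)\times10^{-4}$, which is $1.7\sigma$ above the preliminary value $(0.21\pm0.27)\times10^{-4}$ quoted in [6]. Table 3 collects the results.

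**Table 3. $\bar B^0$ branching fractions, in units of $10^{-4}$. The last two rows omit the error from spin symmetry breaking.**

| $R$ | $R^+\pi^-$ | $R^0\pi^0$ | Sum | Sum in [10] |
|---|---|---|---|---|
| $D_2^*$ | $5.85\pm0.39$ (input) | $1.0^{+1.7}_{-0.8}$ | $6.9^{+1.7}_{-0.9}$ | $5.7\pm0.4$ or $4.1\pm0.4$ |
| $D_0^*$ | $1.14\pm0.12$ (input) | $3.7^{+2.1}_{-1.7}$ | $4.9^{+2.1}_{-1.7}$ | $4.8\pm0.6$ |
| $D_1$ | $7.12\pm1.13$ (input) | $1.2^{+2.0}_{-1.0}$ | $8.4^{+2.4}_{-1.7}$ | $(4.7\text{–}4.9)\pm1.7$ |
| $D_1'$ | $0.9\pm0.3$ | $2.9^{+1.6}_{-1.3}$ | $3.8^{+1.7}_{-1.4}$ | $(8.4\text{–}8.8)\pm0.4$ |

The errors in [10] are smaller, but they are conditional on the universality of $\alpha$ and on a form factor model. We agree with that work for $D_0^*$ and find less than half its value for $D_1'$. Its central sums for $D_2^*$ and $D_1$ lie below the measured color-favored rates alone.

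The axial-vector modes can eventually be treated without spin symmetry. The $D_2^*$ pole occurs in both $D\pi$ and $D^*\pi$, so it carries (18) to $D_1$ and $D_1'$ in $\bar B\to D^*\pi\pi$. In turn, $D_1\pi$ interferes with $Da_1(1260)$ in $\bar B\to D\pi^-\pi^+\pi^-$. The part of $D_1\to D\pi^+\pi^-$ that is symmetric in the pions is the same for both charges, so it can serve as the phase reference there. We know of no pair of analyses that provides these phases, and we give no number for $\bar B\to Da_1$.

## V. SUMMARY AND CONCLUSIONS

We have shown that the leading isovector operator in $\bar B\to R\pi$ is Hermitian, so that the oriented areas of the isospin triangles sum to zero. This relates the nonfactorizable amplitudes of different heavy quark doublets, which were independent in [7, 8] and were connected by an assumption in [10]. It leads to the bound (14) and to the formula (17) for individual color-suppressed rates.

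The sum rule holds at the first nonvanishing order within the factorization of [7]. Equation (18) needs only isospin and the factorization of pole residues. The numerical results depend in addition on the isobar model, on the branch chosen in (20), and on the three-pole approximation used to select the orientation. The present agreement with the sum rule is a consistency check with large errors.

Much larger samples of both three-body decays exist [19, 20], but they were fitted with different descriptions of the low partial waves. A joint fit with common poles would settle the branch and reduce the errors. The predictions (22) and (23) can be tested directly in $\bar B^0\to D^+\pi^-\pi^0$.
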